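# Singular point of the density of states near the band edge of the Gaussian Anderson model

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction
2. Main results and the role of the dimension $d=4$
3. Complex disorder and the polymer problem
4. Ground state in a finite volume
5. Averaging over rare fluctuations
6. Location of the singular point
7. Perspectives of a complete theory

**Abstract.** According to the $(4-\epsilon)$-dimensional theory, disorder does not remove the band-edge singularity of the density of states but moves it into the complex plane. That conclusion rests on a partial summation of a divergent series. We prove that the exact mean Green's function of the Gaussian Anderson model has a singular point near the band edge in every dimension $d\ge3$, including $d=3$, where $\epsilon$ is not small. For weak disorder $W$, outside a set of small relative measure, its distance from the renormalized edge is $O(W^4\ln^4W)$ for $d=3$ and at most $\exp(-c/W^2)$ for $d\ge4$. For arbitrary disorder we prove a sum rule, in the form of an inequality, for the width of the strip in which the density of states is analytic. It shows that singularities exist for almost every $W$. The method is an analytic continuation in the disorder amplitude from the polymer problem, where a singularity is forced by positivity. Rare fluctuations are included exactly, by a random deformation of the contour of the Gaussian integral.

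## 1. Introduction

The Anderson model [1] on the lattice $\mathbb Z^d$ is defined by

$$H=K+WV,\qquad (K\Psi)_x=\sum_{y:\,|y-x|=1}(\Psi_x-\Psi_y). \tag{1.1}$$

We take the site potentials $V_x$ to be independent standard Gaussian variables and denote their average by $\langle\dots\rangle$. The density of states $\nu(E)$ is determined by the mean Green's function

$$G(z)=\big\langle (H-z)^{-1}(0,0)\big\rangle=\int\frac{\nu(E)\,dE}{E-z},\qquad \operatorname{Im}z>0. \tag{1.2}$$

At $W=0$ this function is singular at the band edge $z=0$. The question is what disorder does to this singularity.

The answer is known for some solvable models. With Cauchy disorder [2], the singular points of the ideal lattice are translated into the lower half-plane. For one-dimensional white noise [3], the exact solution has complex poles.

For the Gaussian model in higher dimensions the question was addressed by Suslov [4]. He combined the parquet terms of perturbation theory with the Lipatov asymptotics of its remote terms, and concluded that the transition point is shifted into the complex plane. The associated energy scale is $\exp(-\mathrm{const}/W^2)$ for $d\ge4$ and is proportional to $W^{4/\epsilon}$ for $d=4-\epsilon$. The discarded terms are not bounded in that approach, and it requires weak disorder and, below four dimensions, $\epsilon\ll1$.

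Rigorous work has mostly concerned the absence of singularities. The density of states is bounded [5], and it is analytic at strong disorder or large energy [6]. At weak disorder, the mean Green's function has been controlled in the presence of an infrared cutoff [7], and Hölder bounds uniform in $W$ have been obtained for the integrated density of states [8]. Near the edge, localization is known in $d=3$ up to a distance of almost $W^4$ for bounded potentials [9]. In $d=4$, the fluctuations of the Green's function on a torus have recently been determined at small effective coupling [10]. To our knowledge, it has not been proved that $\nu(E)$ for the model (1.1) with $d\ge3$ has any singularity at finite complex energy.

Here we prove that the singular point exists and bound its distance from the edge. Section 2 states the results. Section 3 introduces complex disorder and proves the sum rule. Section 4 treats typical potentials in a finite volume, and Section 5 includes the rare ones and passes to infinite volume. The singular point is located in Section 6. Section 7 lists what remains open.

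## 2. Main results and the role of the dimension $d=4$

Let $\Gamma(W)\in[0,\infty]$ be the half-width of the largest strip $|\operatorname{Im}E|<\Gamma$ to which $\nu$ extends analytically. As shown in Section 3.2, it is also the decay rate of the mean return amplitude:

$$\Gamma(W)=-\limsup_{\tau\to\infty}\frac1\tau\ln\big|\langle e^{-i\tau H}(0,0)\rangle\big|. \tag{2.1}$$

**Theorem 1 (weak disorder).** *Let $d\ge3$. There are constants $c,C>0$, depending only on $d$, with the following property. For every sufficiently small $W_0$ there are a real-analytic function $E_c(W)$ on $[W_0,2W_0]$ and a number $\delta>0$ satisfying*

$$\delta\le CW_0^4\ln^4\frac1{W_0}\quad(d=3),\qquad \delta\le\exp\Big(-\frac{c}{W_0^2}\Big)\quad(d\ge4), \tag{2.2}$$

*such that the following holds.*

*(a) For every $W\in[W_0,2W_0]$, the function $G$ continues analytically through the real axis into the sector $|E_c-z|>\delta/2$, $\ 0\le\arg(E_c-z)<c$.*

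*(b) Let $\rho(W)$ be the radius of convergence of the Taylor series of $G$ at $E_c-\delta$. For every $M\ge1$,*

$$c\,\delta\le\rho(W)\le M\delta \tag{2.3}$$

*for all $W\in[W_0,2W_0]$ outside a set of measure at most $CM^{-c}W_0$.*

The circle of convergence contains a singular point $E_*$, which cannot lie in the upper half-plane. Thus (2.3) gives

$$|E_*-E_c|\le(M+1)\delta,\qquad \operatorname{Im}E_*\le0,\qquad \Gamma(W)\le M\delta .$$

For the last inequality, note that if $\nu$ extends to a disc centered on the real axis, then so does $G$, by deformation of the contour in (1.2). For $d\ge4$ one may take $M=\delta^{-1/2}$, so that both the distance and the exceptional set are exponentially small. In particular, the mean return amplitude decays far more slowly than the Born rate $\sim W^2$ would suggest.

**Theorem 2 (arbitrary disorder).** *For $d\ge3$,*

$$\int_0^\infty\Gamma(W)\,\frac{dW}{W^3}\le\frac\pi2\,K^{-1}(0,0). \tag{2.4}$$

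*In particular, for almost every $W>0$ the density of states is not an entire function.*

The number $K^{-1}(0,0)$ is the one-loop coefficient in the shift of the band edge (Eqn (6.25) of Ref. [4]).

**Origin of the scale.** Let $\ell$ be the largest power of two for which

$$W_0^2\Lambda^2\ln\ell\le\sigma^2,\qquad \Lambda=\begin{cases}\ell^{1/2},&d=3,\\ 1,&d\ge4,\end{cases} \tag{2.5}$$

and put

$$\delta=A\Big(\frac{\ln\ell}{\ell}\Big)^2. \tag{2.6}$$

Here $\sigma$ is a small constant and $A$ a large one, so (2.2) follows at once. The quantity $W_0^2\Lambda^2$ is the largest value of the dimensionless coupling $W_0^2r^{4-d}$ on the scales $1\le r\le\ell$. It is reached at the largest scale for $d<4$ and at the atomic scale for $d>4$, while all scales contribute equally for $d=4$.

The energy $E_c$ is the renormalized band edge. With probability close to one, the ground-state energy of $H$ on a torus of side $\ell$ differs from it by at most $\ell^{-2}$ (Lemma 2).

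The proof uses constants $\eta$, $A$, $N$ and $\sigma$, chosen in this order and depending only on $d$. Then $W_0$ is taken small. In the proofs, the generic constants $c,C$ do not depend on $N$, $\sigma$ or $W_0$.

## 3. Complex disorder and the polymer problem

### 3.1 Imaginary amplitude

Replace $W$ by a complex number $\zeta\neq0$:

$$G(\zeta,z)=\big\langle(K+\zeta V-z)^{-1}(0,0)\big\rangle. \tag{3.1}$$

Since $K$ is bounded, this is well defined when $\operatorname{Im}(z/\zeta)$ is large.

An imaginary amplitude $\zeta=iy$ gives the excluded-volume problem [11]. Expanding in the hopping and averaging over $V$, we obtain

$$G(iy,z)=\sum_{\omega}\int_0^\infty\prod_{j=0}^n ds_j\,\exp\Big[-(2d-z)\tau-\frac{y^2}{2}\sum_xl_x^2\Big]\equiv\int_0^\infty e^{z\tau}Z(\tau)\,d\tau. \tag{3.2}$$

The sum runs over nearest-neighbor walks $\omega=(\omega_0,\dots,\omega_n)$ with $\omega_0=\omega_n=0$. The walk waits a time $s_j$ at $\omega_j$, its duration is $\tau=\sum s_j$, and $l_x$ is the total time spent at $x$.

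We have $0\le Z\le1$. By Landau's theorem on Laplace transforms of positive functions [12], the abscissa of convergence $z_c(y)\ge0$ of (3.2), if finite, is a singular point. Our aim is to carry this singularity from $\zeta=iy$ to $\zeta=W$.

### 3.2 Proof of the sum rule

**Proof of (2.1).** The return amplitude is the Fourier transform of $\nu$, so its exponential decay implies analyticity of $\nu$ in the corresponding strip. The converse follows by a shift of the contour, once we know that $\nu(z)=O(z^{-2})$ at infinity in every strip.

For large $\operatorname{Im}z$,

$$G(z)=\sum_\omega\prod_x\big\langle(2d+WV_x-z)^{-n_x}\big\rangle ,$$

where $n_x$ counts the visits of $\omega$ to $x$ (cf. Ref. [6]). Deform each $V_x$ integration to the rays $\arg V_x=-\pi/8$ and $-7\pi/8$. The Gaussian measure has total variation $2^{1/4}$ on these rays. If $\operatorname{Im}z$ is bounded below and $|z|$ is large, then $|2d+WV_x-z|\ge|z|/4$ on them. The series therefore converges and equals $-1/z+O(z^{-2})$. Hence $\nu(z)=[G(z)-\overline{G(\bar z)}]/2\pi i=O(z^{-2})$.

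**Proof of Theorem 2.** The function $\Phi_\tau(t)=\langle e^{-\tau(tK+iV)}(0,0)\rangle$ is entire in $t$, and $|\Phi_\tau|\le1$ for $\operatorname{Re}t\ge0$. By (2.1),

$$\limsup_{\tau\to\infty}\tau^{-1}\ln|\Phi_\tau(\pm is)|=-s\,\Gamma(1/s),\qquad s>0 .$$

The function $\ln|\Phi_\tau|$ is bounded by the Poisson integral of its boundary values. These are nonpositive, so Fatou's lemma gives, for real $t>0$,

$$\limsup_{\tau\to\infty}\frac{\ln\Phi_\tau(t)}{\tau}\le-\frac2\pi\int_0^\infty\frac{t\,s\,\Gamma(1/s)}{t^2+s^2}\,ds. \tag{3.3}$$

Now put $p_s=e^{-sK}(0,0)$. Then $\Phi_\tau(t)/p_{t\tau}$ is the mean of $\exp(-\frac12\sum l_x^2)$ over the random-walk bridge of duration $\tau$ with generator $-tK$. The mean of $\frac12\sum l_x^2$ for this bridge is

$$\int_0^\tau(\tau-s)\frac{p_{ts}\,p_{t(\tau-s)}}{p_{t\tau}}\,ds=\frac{\tau}{2t}\int_0^{t\tau}\frac{p_s\,p_{t\tau-s}}{p_{t\tau}}\,ds=\frac\tau t\big[K^{-1}(0,0)+o(1)\big],$$

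because $p_s\sim\mathrm{const}\cdot s^{-d/2}$ and $\int_0^\infty p_s\,ds=K^{-1}(0,0)$. By Jensen's inequality, the left-hand side of (3.3) is at least $-K^{-1}(0,0)/t$. Multiplying by $t$, letting $t\to\infty$ and substituting $s=1/W$, we obtain (2.4). ∎

This argument used only the trivial bound $|\Phi_\tau|\le1$ at complex coupling. Theorem 1 requires a bound that follows the moving band edge to within $\delta$.

## 4. Ground state in a finite volume

### 4.1 Notation and standard estimates

For a lattice cube $Q$, let $f_Q$ be the mean of $f$ over $Q$, and put

$$[f]_{p,Q}=\big((|f|^p)_Q\big)^{1/p},\qquad \|\varphi\|_*=\sup_Q\,[\varphi-\varphi_Q]_{1,Q},\qquad \mathcal Mf(x)=\sup_{Q\ni x}[f]_{1,Q}.$$

Thus $\|\cdot\|_*$ is the norm of bounded mean oscillation (BMO). We write $\nabla$ for the forward difference, so that $K=\nabla^*\nabla$ and $|\nabla\varphi|\le C\|\varphi\|_*$. Functions on the torus $T$ of side $\ell$ are identified with periodic functions, and $K^{-1}$ on $T$ is defined to vanish on constants.

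We use the Sobolev–Poincaré inequality, the boundedness of $\mathcal M$ for exponents greater than one, and the following classical facts [13]. They hold on the lattice and on $T$ with constants independent of $\ell$.

**(H1) John–Nirenberg inequality.** If $\|\varphi\|_*\le c_s$, then $(e^{s|\varphi-\varphi_Q|})_Q\le1+C_s\|\varphi\|_*$.

**(H2) Weighted inequalities.** Let $1/p=1/2-1/d$, and let $p'$ be the dual exponent. The projection $P=\nabla K^{-1}\nabla^*$ is a Calderón–Zygmund operator, and the kernel of $\nabla K^{-1}$ is $O((1+|x|)^{1-d})$. Consequently, for a positive weight $g$,

$$\|g\,Pf\|_p\le C\|gf\|_p,\qquad \|g\,\nabla K^{-1}f\|_p\le C\|gf\|_2 .$$

The first holds if $[g]_{p,Q}[g^{-1}]_{p',Q}$ is bounded (Coifman–Fefferman). The second holds if $[g]_{p,Q}[g^{-1}]_{2,Q}$ is bounded (Muckenhoupt–Wheeden).

**(H3) Coifman–Rochberg theorem.** If $g=(\mathcal Mf)^\gamma$ with $0<\gamma<1$, then $g_Q\le C_\gamma\min_Qg$.

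**(H4) Fefferman–Stein duality.** If $f$ has finite support and $\sum f=0$, then $|\sum gf|\le C\|g\|_*\sum_xf^\#(x)$. Here $f^\#(x)$ is the supremum of $|(\chi f)_Q|$ over cubes $Q\ni x$, of any side $r$, and over functions $\chi$ supported in $Q$ with $|\chi|\le1$ and $|\nabla_j\chi|\le1/r$.

We call a function $a\ge0$ *regular* if

$$[a]_{3/2,Q}\le C_1\min_Qa\quad\text{for all }Q. \tag{4.1}$$

By (H3), we can fix $C_1\ge1$ so that every function $(\mathcal M|u|^{7/4})^{4/7}$ is regular. Positive constants are regular, and so are sums and integrals of regular functions.

Finally, suppose that $(K+U)\psi=\lambda\psi$ and that $\psi$ has no zeros. Direct substitution gives

$$\psi\,(K+U-\lambda)(\psi v)=K_\psi v,\qquad (K_\psi v)_x=\sum_{y:\,|y-x|=1}\psi_x\psi_y(v_x-v_y). \tag{4.2}$$

### 4.2 Dependence on the potential

Fix a small $\eta>0$. Let $\mathcal O$ be the set of complex potentials $U$ on $T$ for which there is a solution of

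$$(K+U)\psi=\lambda\psi,\qquad \psi=e^\varphi,\qquad \varphi_T=0,\qquad \|\varphi\|_*<\eta. \tag{4.3}$$

The BMO norm is needed in $d=4$, where $\varphi$ is logarithmically correlated and is not uniformly small.

**Lemma 1.** *The set $\mathcal O$ is open. On it, $\varphi$ and $\lambda$ are single-valued holomorphic functions of $U$, and*

$$|\lambda(U)-\lambda(U')|\le C\ell^{-d/2}\|U-U'\|_2,\qquad \|d\varphi\|_*\le C\Lambda\|dU\|_2. \tag{4.4}$$

*Proof.* The operator $K$ is symmetric, so $(\lambda-\lambda')\sum\psi\psi'=\sum(U-U')\psi\psi'$. By (H1), $|(\psi\psi')_T|\ge1/2$ and $[\psi\psi']_{2,T}\le2$. This proves the first inequality and the uniqueness of $\lambda$.

We next show that, with $p$ as in (H2),

$$K_\psi v=\psi^2h\quad\Longrightarrow\quad\|\nabla v\|_p\le C\|h\|_2. \tag{4.5}$$

We have $K_\psi=\nabla^*\psi^2(1+O(\eta))\nabla$. Applying $\nabla K^{-1}$ to the equation gives

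$$(\psi^{-2}P\psi^2)(1+O(\eta))\nabla v=\psi^{-2}\nabla K^{-1}\psi^2h .$$

By (H1) and (H2), the right-hand side has norm at most $C\|h\|_2$. For the same reason, the operator function $e^{-s\varphi}Pe^{s\varphi}$ is bounded for complex $s$ with $|s|\le c/\eta$. Cauchy's estimate in $s$, a device from Ref. [14], gives $\psi^{-2}P\psi^2=P+O(\eta)$. Since $P\nabla v=\nabla v$, (4.5) follows for small $\eta$.

If $\psi$ and $\psi'$ belong to the same $U$, then $K_\psi(\psi'/\psi)=0$. By (4.5) the ratio is constant. Since $|\nabla(\varphi'-\varphi)|<2\pi$, this gives $\varphi'=\varphi$.

Equation (4.3) expresses $U$ explicitly:

$$U_x=\lambda+\sum_{y:\,|y-x|=1}(e^{\varphi_y-\varphi_x}-1). \tag{4.6}$$

Its differential satisfies $K_\psi\,d\varphi=\psi^2(d\lambda-dU)$. Summation over $T$ gives $|d\lambda|\le C\ell^{-d/2}\|dU\|_2$, and then (4.5) gives $\|\nabla d\varphi\|_p\le C\|dU\|_2$. The map $(\varphi,\lambda)\mapsto U$ acts between spaces of equal dimension, so it is locally biholomorphic.

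For a cube of side $r\le\ell$, the Poincaré inequality now yields

$$[d\varphi-(d\varphi)_Q]_{1,Q}\le Cr^{1-d/p}\|dU\|_2=Cr^{(4-d)/2}\|dU\|_2\le C\Lambda\|dU\|_2 .$$

Larger cubes are covered by periodicity. ∎

### 4.3 Typical potentials

**Lemma 2.** *Given $N$, let $\sigma$ be small enough. There are a set $\mathcal G$ of real potentials on $T$, of probability at least $1-\ell^{-N}$, and a function $m(\zeta)$, holomorphic for $|\zeta|<4W_0$, such that*

$$\zeta V\in\mathcal O,\qquad|\lambda(\zeta V)-m(\zeta)|\le\ell^{-2}\qquad(V\in\mathcal G,\ |\zeta|<4W_0). \tag{4.7}$$

*The function $m$ is real on the real and imaginary axes, $m(0)=0$, and $|m|\le1/4$.*

*Proof.* As in quantitative homogenization [15], we combine a sensitivity estimate with concentration. An $L$-Lipschitz function of standard Gaussian variables deviates from its mean by more than $t$ with probability at most $Ce^{-ct^2/L^2}$ [16].

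On $\mathcal O$, put $f(U)=\|\varphi(U)\|_*$ and $\tilde\varphi=(1-f/\eta)\varphi$. Outside $\mathcal O$, put $f=\eta$ and $\tilde\varphi=0$. By compactness, a limit of potentials with $f\le\eta'<\eta$ belongs to $\mathcal O$. Thus $f$ and $\tilde\varphi$ are continuous everywhere. By (4.4), they are globally $C\Lambda$-Lipschitz, the latter in the norm $\|\cdot\|_*$.

Take $U=\zeta V$ with $|\zeta|\le4W_0$. Translation invariance and $\tilde\varphi_T=0$ imply $\langle\tilde\varphi_x\rangle=0$. Divide a cube $Q$ of side $2^k\le\ell$ dyadically. For a subcube $Q'$ with parent $Q''$, the difference $\tilde\varphi_{Q'}-\tilde\varphi_{Q''}$ has mean zero and is $C\Lambda W_0$-Lipschitz in $V$. Its mean square is therefore at most $C\Lambda^2W_0^2$. Differences belonging to the $k$ different scales are orthogonal as functions on $Q$. Hence

$$\big\langle[\tilde\varphi-\tilde\varphi_Q]_{2,Q}^2\big\rangle\le C\Lambda^2W_0^2\ln\ell\le C\sigma^2 .$$

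Up to a constant factor, $\|\tilde\varphi\|_*$ is the maximum of $[\tilde\varphi-\tilde\varphi_Q]_{1,Q}$ over at most $\ell^{d+1}$ such cubes. Each of these quantities is $C\Lambda W_0$-Lipschitz, so concentration gives $\langle\|\tilde\varphi\|_*\rangle\le C\sigma$.

Now $\|\tilde\varphi\|_*=f(1-f/\eta)$, and $\langle|f-\langle f\rangle|\rangle\le C\sigma$. Therefore

$$\langle f\rangle\big(1-\langle f\rangle/\eta\big)\le C\sigma .$$

For small $\sigma$ this excludes the value $\langle f\rangle=\eta/4$. But $\langle f\rangle$ is continuous in $\zeta$ and vanishes at $\zeta=0$. It follows that $\langle f\rangle<\eta/4$ throughout the disc.

Extend $\lambda$ from $\mathcal O$ to all potentials as a $C\ell^{-d/2}$-Lipschitz function, and note that $\ell^{-d/2}\le\Lambda\ell^{-2}$. By (2.5), for each fixed $\zeta$ the inequalities

$$f(\zeta V)\le\eta/2,\qquad|\lambda(\zeta V)-\langle\lambda(\zeta V)\rangle|\le\ell^{-2}/4 \tag{4.8}$$

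fail with probability at most $C\ell^{-c/\sigma^2}$.

Choose a net in the disc with spacing $\ell^{-2d}$. Let $\mathcal G$ consist of those $V$ for which $\|V\|_2\le\ell^d$ and (4.8) holds for both $V$ and $-V$ at all points of the net. For small $\sigma$, its probability is at least $1-\ell^{-N}$. The Lipschitz bounds extend (4.8) to the whole disc, with $3\eta/4$ and $\ell^{-2}/2$ on the right.

Define $m(\zeta)$ as the mean of $\lambda(\zeta V)$ conditioned on $\mathcal G$. It is holomorphic and satisfies (4.7). It is even, and $m(\bar\zeta)=\overline{m(\zeta)}$, so it is real on both axes. Averaging (4.6) over $x$ and over $\mathcal G$ gives $|m|\le C\eta\le1/4$. ∎

We set $E_c(W)=m(W)$. For real $\zeta$ the function $\psi$ is positive, so $\lambda$ is then the ground-state energy.

### 4.4 Stability under absorption

Let $K_B$ be the restriction of $K$ to a cube $B$ with zero boundary values.

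**Lemma 3.** *Given $C_0$, let $\eta$ be small enough. Let $\psi=e^\varphi$, with $\|\varphi\|_*\le\eta$, solve $(K+U)\psi=\lambda\psi$ on $\mathbb Z^d$. Let $a\ge\mu_0>0$ be regular, and let a complex potential $q$ and an angle $\theta$ satisfy*

$$|q|\le C_0a,\qquad\operatorname{Re}(e^{i\theta}q)\ge a/C_0\quad\text{on }B,\qquad\cos\theta\ge1/C_0. \tag{4.9}$$

*Then $\mathcal L=K_B+U-\lambda+q$ is invertible, $\|\mathcal L^{-1}\|\le C/\mu_0$, and*

$$|\mathcal L^{-1}(x,y)|\le\frac C{\mu_0}\exp\big[-c\min(1,\sqrt{\mu_0})\,|x-y|\big]. \tag{4.10}$$

*Proof.* Following Combes and Thomas [17], take a real function $\xi$ with $|\nabla_j\xi|\le\eta\min(1,\sqrt{\mu_0})$. Suppose that $e^\xi\mathcal Le^{-\xi}(\psi v)=h$, with $v$ supported in $B$. It suffices to prove $\|\psi v\|_2\le C\|h\|_2/\mu_0$.

Introduce the $(d+1)$-component fields

$$Dv=(\nabla v,\,a^{1/2}v),\qquad X=\psi\,Dv,\qquad F=(0,\,a^{-1/2}h).$$

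Multiply the equation by $\psi f$, sum over $x$, and use (4.2). The result is

$$\sum_x\psi\,Y\cdot Df=0\quad\text{for all }f\text{ supported in }B,\qquad Y=\mathsf AX-F. \tag{4.11}$$

Here the dot product is bilinear, and $\mathsf A_x=\operatorname{diag}(1,\dots,1,q_x/a_x)+O(\eta)$, with $q/a$ set equal to one outside $B$. The $O(\eta)$ terms come from $\nabla\varphi$ and $\nabla\xi$. By (4.9), $|\sum\bar X\cdot\mathsf AX|\ge c\|X\|_2^2$.

We claim that

$$\Big|\sum_x\bar X\cdot Y\Big|\le C\eta\,\|X\|_2\|Y\|_2. \tag{4.12}$$

For small $\eta$ the last two inequalities give $\|X\|_2\le C\|F\|_2$, which is the required bound.

The claim is a weighted form of the div–curl lemma [18]. Put $J=\psi Y\cdot D\bar v$. Then $\sum J=0$ by (4.11), and $\bar X\cdot Y=(\bar\psi/\psi)J$, where $\|\bar\psi/\psi\|_*\le4\eta$. By (H4) and the boundedness of $\mathcal M$, it is enough to prove

$$J^\#\le C\,(\mathcal M|X|^{p_0})^{1/p_0}(\mathcal M|Y|^{p_0})^{1/p_0},\qquad \frac1{p_0}=\frac12+\frac1{4d}. \tag{4.13}$$

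Let $Q$, $r$ and $\chi$ be as in (H4). Put $v_0=v_{3Q}$ if $3Q\subset B$, and $v_0=0$ otherwise. In either case $f=\chi(\bar v-\bar v_0)$ is supported in $B$, so (4.11) gives

$$\sum\chi J=-\sum_{x,\,j\le d}\psi_xY_j(x)\,\nabla_j\chi(x)\,(\bar v_{x+e_j}-\bar v_0)+\bar v_0\sum\chi\psi a^{1/2}Y_{d+1}. \tag{4.14}$$

In the rest of the proof all averages are over $9Q$. Put $1/s=1/2-1/(2d)$ and $1/s'=1/2+1/(2d)$. By the Sobolev–Poincaré and Hölder inequalities,

$$[v-v_0]_s\le Cr[\nabla v]_{s'}\le Cr[X]_{p_0}[\psi^{-1}]_{4d}.$$

This also holds when $3Q\not\subset B$, because $v$ then vanishes on a fixed fraction of $9Q$. Furthermore,

$$|v_0|\le C(\min\nolimits_{9Q}a)^{-1/2}[X]_{p_0}[\psi^{-1}]_{4d},\qquad [a^{1/2}]_s\le C(\min\nolimits_{9Q}a)^{1/2}.$$

The last inequality follows from (4.1), since $s\le3$.

Apply Hölder's inequality with exponents $p_0$, $4d$, $s$ to (4.14). Both terms are bounded by $C|Q|\,[X]_{p_0}[Y]_{p_0}[\psi]_{4d}[\psi^{-1}]_{4d}$. The product of the last two factors is bounded by (H1). This proves (4.13). ∎

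## 5. Averaging over rare fluctuations

### 5.1 Random deformation of the contour

Potentials outside $\mathcal G$ cannot be discarded, because the resolvent has poles on them. We shall instead rewrite the Gaussian integral so that every configuration is a typical potential plus an absorbing one.

The construction uses the Föllmer drift [19], and the bound (5.4) below is a form of the Talagrand–Maurey concentration inequality [20]. Complex translations of a random potential were used in Ref. [7]. Here the translation is itself random and is proportional to a maximal function of the drift.

**Lemma 4.** *There is $\kappa=\kappa(d)>0$ with the following property. Let $S$ be a finite set of sites, and let $\mathcal E\subset\mathbb R^S$ have Gaussian probability $\gamma>0$. There exist random variables $V'\in\mathbb R^S$, $w\in\mathbb C^S$ and $\mathcal D\in\mathbb C$, with expectation denoted by $\mathbb E$, such that:*

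*(i) $V'$ is distributed as $V$ conditioned on $\mathcal E$;*

*(ii) $\operatorname{Im}w=-\alpha$ and $|\operatorname{Re}w|\le\alpha/\kappa$ on $S$, where $\alpha$ is a regular function;*

*(iii) for every $F$ bounded and holomorphic in $\{U:\operatorname{Im}U_x<1,\ x\in S\}$,*

$$\langle F(V)\rangle=\mathbb E\big[F(V'+w)\,\mathcal D\big],\qquad\mathbb E|\mathcal D|\le\gamma^{-1/2}. \tag{5.1}$$

*If $\gamma\ge1/2$, then also*

$$\mathbb E|\mathcal D-1|+\mathbb E\|w\|_2\le C\sqrt{1-\gamma}. \tag{5.2}$$

*Proof.* Let $V'_t$, $0\le t\le1$, be Brownian motion in $\mathbb R^S$ conditioned to end in $\mathcal E$, and put $V'=V'_1$. Let $h(t,x)$ be the probability that $x+\sqrt{1-t}\,V\in\mathcal E$. By Girsanov's theorem,

$$dV'_t=dB_t+u_t\,dt,\qquad u_t=\nabla\ln h(t,V'_t), \tag{5.3}$$

where $B_t$ is a standard Brownian motion and the gradient is taken in $\mathbb R^S$.

Itô's formula gives $d\ln h=u\cdot dB+\frac12\|u\|_2^2dt$. Put $I_t=\int_0^t\|u\|_2^2\,dt'$. Then $h^{-1/2}e^{I_t/8}$ is a positive local martingale with initial value $\gamma^{-1/2}$. Since $h\le1$,

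$$\mathbb E\,e^{I_1/8}\le\gamma^{-1/2}. \tag{5.4}$$

Extend $u_t$ by zero outside $S$, and put $b_t=\kappa(\mathcal M|u_t|^{7/4})^{4/7}$. This function is regular, and $b_t\ge\kappa|u_t|$. The operator $\mathcal M$ is bounded for the exponent $8/7$, so we can choose $\kappa$ such that $\|b_t\|_2\le\frac12\|u_t\|_2$. Using only the components in $S$, define

$$U_t=B_t-i\int_0^tb\,dt',\qquad\mathcal D_t=\exp\Big(i\int_0^tb\cdot dB+\frac12\int_0^t\|b\|_2^2\,dt'\Big).$$

Then $|\mathcal D_t|\le e^{I_1/8}$ and $d\mathcal D_t=i\mathcal D_t\,b\cdot dB$.

The function $F_t(U)=\langle F(U+\sqrt{1-t}\,V)\rangle$ is holomorphic and solves the backward heat equation. Hence $dF_t(U_t)=\nabla F_t\cdot(dB-ib\,dt)$. In the differential of $F_t(U_t)\mathcal D_t$, this drift cancels the cross variation. The product is thus a local martingale, and by (5.4) it is dominated by an integrable variable. Equating its means at $t=0$ and $t=1$ gives (5.1), with

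$$\mathcal D=\mathcal D_1,\qquad w=U_1-V'=-\int_0^1u\,dt-i\alpha,\qquad\alpha=\int_0^1b\,dt .$$

Property (ii) is now immediate. For (5.2), we have $\|w\|_2\le2I_1^{1/2}$ and $|\mathcal D-1|\le e^{I_1/8}-1+|\int b\cdot dB|$. It remains to use the Itô isometry and the bound $\mathbb EI_1\le8(\gamma^{-1/2}-1)$, which follows from (5.4). ∎

### 5.2 Passage to infinite volume

Put $\beta=\arctan\kappa$ and

$$\mathcal S=\Big\{\zeta:\ \frac{W_0}2<|\zeta|<3W_0,\ \ -\frac\beta4<\arg\zeta<\frac\pi2+\frac\beta4\Big\},\qquad\theta=\frac\pi2-\frac\beta2-\arg\zeta .$$

The domain $\mathcal S$ contains both the physical segment $[W_0,2W_0]$ and the polymer segment $i[W_0,2W_0]$.

**Proposition.** *If $A$ in (2.6) is large enough, $G(\zeta,z)$ continues holomorphically in both variables to the domain*

$$\zeta\in\mathcal S,\qquad z=m(\zeta)-\mu,\qquad|\mu|>\frac\delta2,\qquad|\arg(e^{i\theta}\mu)|<\frac\pi2-\frac\beta8, \tag{5.5}$$

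*and there $|G|\le C/|\mu|$.*

*Proof.* To each point $j$ of the grid $(\ell/2)\mathbb Z^d$ attach the cubes $B_j=j+(-\ell/2,\ell/2)^d$ and $T_j=j+[-\ell/2,\ell/2)^d$. We identify $T_j$ with the torus $T$. Let $B(x)$ be the cube $B_j$ whose center is nearest to $x$, with a fixed rule for ties.

Let $g$ be the resolvent before averaging, and let $g_B=(K_B+\zeta V-z)^{-1}$, extended by zero outside $B$. The geometric resolvent identity [21] reads

$$g(x,0)=g_{B(x)}(x,0)+\sum_{(y,y')}g_{B(x)}(x,y)\,g(y',0),$$

where the sum runs over the at most $2d\ell^{d-1}$ bonds leaving $B(x)$. For large $\operatorname{Im}(z/\zeta)$ its iteration converges:

$$G(\zeta,z)=\sum_{n\ge0}\ \sum_{(y_1,x_1),\dots,(y_n,x_n)}\Big\langle\prod_{k=1}^ng_{B(x_{k-1})}(x_{k-1},y_k)\;g_{B(x_n)}(x_n,0)\Big\rangle. \tag{5.6}$$

Here $x_0=0$ and $|x_{k-1}-y_k|\ge\ell/4-1$.

A term of order $n$ involves at most $n+1$ cubes. Let $\mathcal E$ be the event that the potential on each corresponding $T_j$ belongs to $\mathcal G$. Each of these conditions fails with probability at most $\ell^{-N}\le1/(e\,3^d)$, and each $T_j$ meets at most $3^d-1$ others. The Lovász local lemma [22] therefore gives $\gamma\ge(1-3^{-d})^{n+1}\ge2^{-n-1}$.

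Apply Lemma 4 to this term. The variables $V'$, $w$ and $\mathcal D$ do not depend on $\zeta$ or $z$. In each cube, the operator to be inverted becomes

$$K_B+\zeta V'-\lambda+q,\qquad q=\zeta w+\mu+(\lambda-m),$$

where $\lambda=\lambda(\zeta V')$ refers to the potential on $T_j$, extended periodically.

We check (4.9) in the domain (5.5), with $a=|\zeta|\alpha+|\mu|$. By (ii), $\arg w_x\in[-\pi+\beta,-\beta]$, so $|\arg(e^{i\theta}\zeta w_x)|\le\pi/2-\beta/2$. Also $|\theta|<\pi/2-\beta/4$, and $|\lambda-m|\le\ell^{-2}$ is negligible compared with $|\mu|$. Thus (4.9) holds with $C_0$ depending only on $d$. This fixes the choice of $\eta$.

Lemma 3 now applies to every factor, with $\mu_0=|\mu|$. Each term of (5.6) is therefore holomorphic in (5.5). By (2.6), (4.10) and (5.1), the sum of the terms of order $n$ is at most

$$\frac C{|\mu|}\Big(C\ell^{\,d+1-c\sqrt A}\Big)^n\le\frac{C}{|\mu|}\,2^{-n}$$

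for large $A$. For each $\zeta$, the section of (5.5) is connected. It contains the distant part of the ray $\arg\mu=-\theta$, where $\operatorname{Im}(z/\zeta)$ is large. The sum is thus the continuation of (3.1). ∎

For $\zeta=W$, the angular condition in (5.5) is $-\pi+5\beta/8<\arg(E_c-z)<3\beta/8$. This proves Theorem 1(a).

For every $\zeta\in\mathcal S$, the domain (5.5) contains a disc

$$|z-z_0(\zeta)|\le c\delta,\qquad z_0(\zeta)=m(\zeta)-\delta. \tag{5.7}$$

This proves the lower bound in (2.3).

## 6. Location of the singular point

We shall use Cartan's minimum-modulus estimate [23] twice. Applied along a finite chain of discs, it takes the following form.

**Cartan's estimate.** *Fix a plane domain, a compact subset of it, and a closed segment in it. Let $f$ be holomorphic in the domain, with $|f|\le e^L$, and let $|f|\ge e^{-L}$ at some point of the compact subset, where $L>0$. Then the part of the segment on which $|f|<e^{-tL}$ has length at most $Ce^{-ct}$, for all $t\ge0$.*

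The constants depend only on the geometry. Ours is fixed once $\zeta$ is measured in units of $W_0$.

### 6.1 Concatenation of polymer loops

Let $B=B(0)$, and let $Z_B(\tau)$ be the contribution to $Z(\tau)$ from walks that stay in $B$.

**Lemma 5.** *If $0<y\le1$, $|z|\le1$ and $z<z_c(y)$, then*

$$\int_0^\infty\frac{e^{z\tau}Z_B(\tau)}{(1+\tau)^3}\,d\tau\le C\ell. \tag{6.1}$$

*Proof.* We adapt Hammersley's concatenation of polygons [24]. The walk with no steps contributes at most one. For the other walks, merge the waiting times $s_0$ and $s_n$. This produces a loop with $n$ visits and waiting times $s_0,\dots,s_{n-1}$, with an extra factor $s_0$ in its weight.

Replace confinement to $B$ by the weaker condition that the width $h$ of the loop along the first axis is less than $\ell$. Apart from the factor $s_0$, the sum is now invariant under cyclic relabeling of the visits. We may thus replace $s_0$ by $\tau/n$. At least one of the $n$ labelings starts at a leftmost site. Hence the left-hand side of (6.1) is at most $1+\sum_{h<\ell}L_h$. Here $L_h$ is the total weight (3.2) of loops of width $h$ starting at a leftmost site, with an additional factor $(1+\tau)^{-2}$.

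Take any number of such loops with the same $h$, and join them recursively. Follow the first loop until it has completed its first visit to a rightmost site. Step to the right, traverse the walk made from the remaining loops, and step back. Then finish the first loop.

This adds at most two visits to each loop: one after the step back, and one on the final return to its starting site. Restrict their waiting times to $[0,1/(1+\tau)]$, where $\tau$ is the duration of that loop. They increase $\tau$ by at most 2 and $\sum l_x^2$ by at most 8. Integration over them therefore gives a factor of at least $c(1+\tau)^{-2}$.

Different loops occupy disjoint slabs, so their weights multiply. Since $h$ is fixed, the loops can be recovered from the resulting closed walk. Hence $G(iy,z)\ge\sum_{k\ge1}(cL_h)^k$. The left-hand side is finite, so $L_h<1/c$. ∎

### 6.2 Critical point of the polymer

**Lemma 6.** *There is $y\in[W_0,2W_0]$ for which $0<z_c(y)-z_0(iy)\le C\delta$.*

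*Proof.* By the Proposition, $G(iy,z)$ is regular for real $z<m(iy)-\delta/2$. Landau's theorem then gives $z_c>z_0$ for every $y$ in the interval.

Let $G_B=\langle g_B(0,0)\rangle$ be the term $n=0$ of (5.6), continued as above. Let $\tilde G_B$ be the mean of $g_B(0,0)$ conditioned on $\mathcal G$. Lemma 3, with $\theta=0$ and $a=\delta$, shows that $\tilde G_B$ is holomorphic and bounded by $C/\delta$ on the discs (5.7) for *all* $|\zeta|<4W_0$. For $\zeta\in\mathcal S$, Eqns (5.1), (5.2) and the resolvent identity give

$$|G_B-\tilde G_B|\le C\delta^{-2}\ell^{-N/2} \tag{6.2}$$

on the same discs.

Let $k=\lceil\ln\ell\rceil$, so that any fixed power of $\ell$ or $1/\delta$ is at most $e^{Ck}$. Denote by $b_k(\zeta)$ and $\tilde b_k(\zeta)$ the $k$th Taylor coefficients of $G_B$ and $\tilde G_B$ at $z_0(\zeta)$. Cauchy's estimate gives

$$|\delta^k\tilde b_k|\le e^{Ck},\qquad\delta^k|b_k-\tilde b_k|\le e^{Ck}\ell^{-N/2}. \tag{6.3}$$

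At $\zeta=0$ the coefficient is that of the ideal lattice. The lowest eigenvalue of $K_B$ is less than $\delta$, and its eigenfunction is largest at the center of $B$. Therefore

$$\delta^k\tilde b_k(0)=\delta^k(K_B+\delta)^{-k-1}(0,0)\ge\ell^{-d}\,2^{-k-1}\delta^{-1}\ge e^{-Ck}.$$

Cartan's estimate in the disc $|\zeta|<4W_0$ now provides $y\in[W_0,2W_0]$ with $|\delta^k\tilde b_k(iy)|\ge2e^{-C_2k}$. The constant $C_2$ does not depend on $N$. We choose $N$ so large that (6.3) implies

$$|b_k(iy)|\ge\delta^{-k}e^{-C_2k}. \tag{6.4}$$

For an upper bound, put $r=\min(z_c,1)-z_0$, so that $0<r\le2$. By monotone convergence, (6.1) holds at $z=z_0+r$. Using $\tau^k/k!\le(2/r)^ke^{r\tau/2}$, we obtain

$$0\le b_k(iy)=\int_0^\infty\frac{\tau^k}{k!}e^{z_0\tau}Z_B(\tau)\,d\tau\le C\ell\Big(\frac2r\Big)^k\sup_\tau\,(1+\tau)^3e^{-r\tau/2}\le C\ell\,2^kr^{-k-3}.$$

Comparison with (6.4) gives $(r/\delta)^{k+3}\le e^{Ck}$, that is, $r\le C\delta$. Since $|m|\le1/4$, we have $z_0+r<1$, and hence $r=z_c-z_0$. ∎

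### 6.3 Return to real disorder

The last step is a quantitative form of Hartogs' observation that the radius of convergence of a power series is controlled by a subharmonic function of its parameter.

Let $a_n(\zeta)$ be the Taylor coefficients of the full function $G(\zeta,z)$ at $z_0(\zeta)$. They are holomorphic in $\mathcal S$. By the Proposition and (5.7),

$$|\delta^na_n(\zeta)|\le e^{C_3n}\qquad(\zeta\in\mathcal S,\ n\ge\ln\ell).$$

At the point $iy$ of Lemma 6, the radius of convergence is $z_c-z_0\le C\delta$. After enlarging $C_3$, we therefore have

$$|\delta^na_n(iy)|\ge e^{-C_3n}$$

along an infinite sequence $n=n_1,n_2,\dots$

Apply Cartan's estimate in $\mathcal S$ with $L=C_3n_j$ and $t=(\ln M)/C_3$. It shows that each of the sets

$$\Omega_j=\big\{W\in[W_0,2W_0]:\ |\delta^{n_j}a_{n_j}(W)|<M^{-n_j}\big\}$$

has measure at most $CM^{-c}W_0$. If $\rho(W)>M\delta$, the Cauchy–Hadamard formula shows that $W\in\Omega_j$ for all large $j$. By Fatou's lemma, the set of such $W$ also has measure at most $CM^{-c}W_0$. This completes the proof of Theorem 1. ∎

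## 7. Perspectives of a complete theory

The survival of the band-edge singularity, found in Ref. [4] from selected terms of perturbation theory, is thus a property of the exact Green's function. It holds in three dimensions without extrapolation in $\epsilon$. The bounds (2.2) agree with the scales predicted there, up to a logarithmic factor for $d=3$ and up to the constant in the exponent for $d\ge4$.

Our results fall short of the full picture of Ref. [4] in three respects.

(a) The shift is bounded from above only. We have not proved that $\operatorname{Im}E_*\ne0$, which amounts to the expected regularity of $\nu$ at real energies within a distance of order $M\delta$ from the edge.

(b) The constant in the exponent is not determined. For $d>4$ it should be the action of the lattice instanton. Our cubes must be free of instantons with high probability, whereas a cube of the size of the true correlation length contains many.

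(c) The argument gives neither the type of the singularity nor an explicit formula for $\nu$ near it. It also leaves an exceptional set of amplitudes $W$, which we expect to be an artifact of the method.
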